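\documentclass[12pt]{article}

\usepackage{algorithm,algorithmic}
\usepackage{bm}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fR}{\mathfrak{R}_{n,k}}
\newcommand{\fH}{\mathfrak{H}_{n,k}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\dtv}{d_{TV}}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
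\newtheorem{proposition}{Proposition}

\title{Testing Hidden Markov Models Without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider identity testing for processes with hidden state. From one trajectory over $k$ letters, with an arbitrary start, we must decide whether its source equals a known source or is $\epsilon$-far from it. The distance extends the one used for Markov chains by \cite{DDG18} and \cite{CB19}. The latter paper asked which assumptions make such testing possible for models richer than Markov chains.

We show that a bound on the size of the model is the only assumption needed. For sources of rank $n$, a class that contains all hidden Markov models with $n$ states, the optimal trajectory length is $\Theta(n^2k\log(1/\epsilon)/\epsilon)$. For hidden Markov models it is $n(n+k)/\epsilon$ up to a factor $O(\log(1/\epsilon))$. The upper bounds require no mixing, irreducibility or identifiability. The lower bounds hold when $n$ exceeds a constant and $\epsilon(1+\log_k n)^2$ is below a constant, and they show that testing takes a trajectory long enough to learn the source. We also give a polynomial time tester for models with well conditioned emissions and arbitrary transitions.
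\end{abstract}

\section{Introduction}

A model for sequential data usually has to be checked against a single long record. The record cannot be restarted, its entries are dependent, and it rarely shows the full state of the system that produced it. Speech, genomes and ion channel recordings are standard examples, and the standard model for them is the hidden Markov model (HMM). One would like to know how long the record must be before a wrong model can be rejected, and one would like an answer that does not rest on unverifiable properties of the unknown system.

This problem has been studied in depth when the state is visible. Daskalakis, Dikkala and Gravin \cite{DDG18} measured the distance between two Markov chains by the rate at which their trajectories become distinguishable. For symmetric chains on $n$ states they proved a lower bound of $\Omega(n/\epsilon)$ and an upper bound that involves the hitting time. Cherapanamjeri and Bartlett \cite{CB19} removed the hitting time and obtained $\widetilde O(n/\epsilon^4)$. They closed by asking how distances should be defined for richer sequential models, and under what assumptions such models can be tested with little data and little computation. Both testers sort the observed transitions by their state of origin to obtain independent samples. This step is unavailable when the state is hidden.

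In this work, we answer their question for HMMs, and its statistical part for all sources of finite rank. The latter are also known as observable operator models, and they include sources with a finite quantum memory. The distance of \cite{DDG18} extends to these sources with the same meaning. We prove that the optimal trajectory length for sources of rank $n$ over $k$ letters, with error probability $\delta$, is
\[
\Theta\left(\frac{n^2k\log(1/\epsilon)+\log(1/\delta)}{\epsilon}\right)
\]
in the range of parameters given in Theorem~\ref{thm:lower}. For HMMs with $n$ states, $n^2k$ becomes $n(n+k)$ and our bounds differ by at most the factor $\log(1/\epsilon)$. Independent samples and symmetric chains can be tested at a cost near the square root of the number of parameters. That saving disappears once the state is hidden: in this range, even deciding whether a binary HMM is a fair coin takes $\Omega(n^2/\epsilon)$ steps.

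Our tester compares the best likelihood under the reference with the best likelihood in the whole class. Its analysis meets two obstacles:
\begin{enumerate}
\item The distance is a limit, and it says nothing by itself about a trajectory of a given length.
\item The likelihood has to be controlled over a class whose parameters are not identifiable and, for sources of finite rank, may be unbounded and of either sign.
\end{enumerate}

The first obstacle is the main one. Two sources can imitate each other for a long time before their difference shows. We prove that this delay is $O(n^2/\epsilon)$ for every pair of sources of rank $n$ at distance $\epsilon$. The proof equips a space of dimension at most $n^2$ with two notions of size. The first measures what a tester can see and never increases. The second contracts at rate $\epsilon$, but we have no bound on its ratio to the first. We interpolate between the two and show, by linear independence, that they interact strongly at only $O(n^2)$ scales. Each such scale costs $O(1/\epsilon)$ steps.

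For the second obstacle we use only that the probability of a word is a polynomial in the parameters. This confines all the laws in the class to a linear space of controlled dimension, in which a well chosen basis dominates every one of them.

On the computational side, a known reduction shows that a polynomial time tester for all HMMs would solve the decision version of learning parity with noise. We show that a lower bound on the least singular value of the emission matrix restores polynomial time. Nothing is assumed about the transitions. This result also rests on the bound on the delay.

\textbf{Related Work: } The distance of \cite{DDG18} comes from Kazakos \cite{Kaz78}. Fried and Wolfer \cite{FW22} extended the tester of \cite{CB19} to reversible chains with nearby stationary laws. Testing under a row-wise distance was studied in \cite{WK20,CDL21}. All of these works observe the state.

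For hidden state, the closest result we know is that of Huang, Kakade, Kong and Valiant \cite{HKKV18}. They showed that $\Omega(k)$ observations are needed to tell a two-state HMM from uniform noise, and noted that testing and learning then have comparable cost. Theorem~\ref{thm:lower} establishes this phenomenon jointly in $n$, $k$ and $\epsilon$. Kiefer and Sistla \cite{KS16} study when two known HMMs can be distinguished. Tests for ergodic HMMs appear in \cite{HWW23}, and R\'enyi divergence rates are studied under regularity conditions in \cite{FFLW21}. Finite sample guarantees for estimation typically depend on mixing or conditioning \cite{HKZ12,Leh21,ANG21}. Han, Jiang and Wu \cite{HJW24} avoid such assumptions for predicting the next letter of a stationary HMM. We know of no earlier bound for identity testing of HMMs that depends only on $n$, $k$ and $\epsilon$.

Comparing a likelihood with a universal code \cite{Sht87} is a classical way to build a test; see \cite{GB03} for asymptotic results on HMMs. For HMMs, the bound on the Shtarkov sum that follows from Lemma~\ref{lem:span} is known \cite[Proposition 3]{HJW24}. Our proof of it uses barycentric spanners \cite{AK08}. Our efficient tester uses the observable operators of \cite{Jae00,HKZ12}, and follows \cite{JKKL20} in using the linear equations that they satisfy without inverting the transition matrix.

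The nearest relative of our bound on the delay is Morris's inequality for the matrix pressure \cite{Mor16}, which builds on \cite{Boc03}. In dimension $d$ it controls products of length $dL$ by the asymptotic decay over $L$ steps, with a constant $d^{O(d)}$. Our rates require that the factor $d$ in the length be removed and that the constant be $e^{O(d)}$. We take the contracting gauge from \cite{Mor16}, and the $K$- and $J$-functionals from real interpolation theory \cite[Chapter 3]{BL76}.

\section{Preliminaries}

Matrices are written in bold capitals and vectors in bold lower case. We write $\bm e_i$ for a standard basis vector and $\bm 1$ for the vector of ones. The alphabet is $[k]$ with $k\ge2$, the length of a word $w$ is $|w|$, and $\varnothing$ is the empty word. For matrices indexed by letters, $\bm A_w=\bm A_{w_1}\cdots\bm A_{w_{|w|}}$. Logarithms are natural unless a base is shown, and $O(\cdot)$ and $\Omega(\cdot)$ hide only absolute constants.

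The \emph{affinity} of two distributions $p,q$ is $\sum_w\sqrt{p(w)q(w)}$, which is one minus their squared Hellinger distance. It does not decrease when we pass to marginals. If a word is cut into consecutive segments, and the conditional laws of the $j$th segment given any common past have affinity at most $\beta_j$, then the affinity is at most $\prod_j\beta_j$. We also use $2\dtv\le\sqrt{\chi^2}$ and
\begin{equation}\label{eq:sqrt}
\tfrac12\bigl(\sqrt{1+y}+\sqrt{1-y}\bigr)\le 1-y^2/8\qquad(|y|\le1).
\end{equation}

\subsection{Sources with Hidden State}

A \emph{process} is a function $p$ from finite words to $[0,1]$ with $p(\varnothing)=1$ and $\sum_a p(wa)=p(w)$. If $p(u)>0$, the conditional process is $p_u(w)=p(uw)/p(u)$. Since the tester does not control the start, we identify a model with the set of processes that it can produce.

\begin{definition}[Source]
A source is a nonempty set $\cP$ of processes such that $p_u\in\cP$ whenever $p\in\cP$ and $p(u)>0$. Its rank is the dimension of its linear span. The class of sources over $[k]$ of rank at most $n$ is denoted by $\fR$.
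\end{definition}

For example, the conditionals of one process $p$ form a source, whose rank is that of the Hankel matrix $(p(uw))_{u,w}$.

\begin{definition}[Hidden Markov Model]
An HMM with $n$ states is given by row-stochastic matrices $\bm T\in\mathbb R^{n\times n}$ and $\bm O\in\mathbb R^{n\times k}$. The states $X_1,X_2,\dots$ form a Markov chain with transition matrix $\bm T$. Given the states, the letters $Y_t$ are drawn independently from the rows $X_t$ of $\bm O$. With $\bm A_a=\diag(\bm O\bm e_a)\bm T$, the source of the HMM consists of the processes
\[
w\mapsto\bm\mu^\top\bm A_w\bm 1,\qquad\bm\mu\text{ a distribution on }[n].
\]
The class of such sources with at most $n$ states is denoted by $\fH$. For $0<\gamma\le1$, the HMM is $\gamma$-observable if $\|\bm x^\top\bm O\|_2\ge\gamma\|\bm x\|_2$ for all $\bm x$.
\end{definition}

Clearly $\fH\subseteq\fR$. A Markov chain is an HMM with $\bm O=\bm I$, and it is $1$-observable.

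\subsection{Distance between Sources}

For two sources, let
\[
B_t(\cP,\cQ)=\sup_{p\in\cP,\,q\in\cQ}\ \sum_{|w|=t}\sqrt{p(w)q(w)}.
\]
We have $B_t\le1$, and closure under conditioning gives $B_{s+t}\le B_sB_t$. Hence $B_t^{1/t}$ converges to its infimum.

\begin{definition}[Distance between Sources]
$\displaystyle\Dist(\cP,\cQ)=1-\lim_{t\to\infty}B_t(\cP,\cQ)^{1/t}$.
\end{definition}

For Markov chains with transition matrices $\bm P,\bm Q$, put $\Sq(\bm P,\bm Q)_{ij}=\sqrt{\bm P_{ij}\bm Q_{ij}}$. Then $B_t$ is the largest row sum of $\Sq(\bm P,\bm Q)^{t-1}$. So $\Dist$ is one minus the spectral radius of $\Sq(\bm P,\bm Q)$, exactly as in \cite{DDG18,CB19}. In general, $\Dist(\cP,\cQ)=0$ means that $B_t=1$ for all $t$, in which case no test of any length separates the sources from every start.

\begin{definition}[Sample Complexity]
For a class $\fC$ of sources, $m^*(\fC,\epsilon,\delta)$ is the least $m$ such that every $\cP\in\fC$ has a test on words of length $m$ with the following properties. It accepts with probability at least $1-\delta$ under every $p\in\cP$. It rejects with probability at least $1-\delta$ under every $q\in\cQ$, for every $\cQ\in\fC$ with $\Dist(\cP,\cQ)\ge\epsilon$.
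\end{definition}

Throughout, $0<\epsilon\le1/2$ and $0<\delta\le1/3$.

\section{Testing Sources with Hidden State}
\label{sec:test}

We now state our results and describe the two testers. The upper bound holds for all values of the parameters.

\begin{theorem}\label{thm:upper}
For all $n\ge1$ and $k\ge2$, Algorithm~\ref{alg:lr} gives
\begin{align*}
m^*(\fR,\epsilon,\delta)&=O\left(\frac{n^2k\log(1/\epsilon)+\log(1/\delta)}{\epsilon}\right),\\
m^*(\fH,\epsilon,\delta)&=O\left(\frac{n(n+k)\log(1/\epsilon)+\log(1/\delta)}{\epsilon}\right).
\end{align*}
\end{theorem}

The first bound is optimal up to a constant, and the second up to $O(\log(1/\epsilon))$, in the following range.

\begin{theorem}\label{thm:lower}
There are absolute constants $n_0$ and $c_0>0$ such that for $n\ge n_0$, $k\ge2$ and $\epsilon\le c_0/(1+\log_kn)^2$,
\begin{align*}
m^*(\fR,\epsilon,\delta)&=\Omega\left(\frac{n^2k\log(1/\epsilon)+\log(1/\delta)}{\epsilon}\right),\\
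m^*(\fH,\epsilon,\delta)&=\Omega\left(\frac{n(n+k)+\log(1/\delta)}{\epsilon}\right).
\end{align*}
The bound $\Omega(n(n+k)/\epsilon)$ holds even when the reference emits independent uniform letters.
\end{theorem}

To describe the tester, let $\fC$ be one of the two classes and let $m\ge1$. Put
\begin{equation}\label{eq:D}
D=\begin{cases}n^2k+2n,&\fC=\fR,\\ n^2+nk+n,&\fC=\fH,\end{cases}
\qquad S=\binom{3m+D}{D}.
\end{equation}
For a nonempty $\fN\subseteq\fC$, the maximum likelihood of a word is $\ML_\fN(w)=\sup\{p(w):p\in\cP,\ \cP\in\fN\}$. The tester takes any null class $\fN$. Identity testing is the case $\fN=\{\cP\}$.

\begin{algorithm}[H]
\caption{Likelihood Test}
\label{alg:lr}
\begin{algorithmic}[1]
\STATE \textbf{Input}: Word $w\in[k]^m$, class $\fC$, null class $\fN\subseteq\fC$, error probability $\delta$
\IF{$\ML_\fC(w)>(S/\delta)\ML_\fN(w)$}
\STATE \textbf{Return: } Reject
\ENDIF
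\STATE \textbf{Return: } Accept
\end{algorithmic}
\end{algorithm}

The same trajectory suffices to test any property of the source, such as being a Markov chain or having a given number of states. It also suffices to learn the source in the sense of $\Dist$.

\begin{corollary}\label{cor:learn}
Let $w$ be drawn from any $q\in\cQ\in\fC$, with length as in Theorem~\ref{thm:upper}. Each of the following holds with probability at least $1-\delta$.
\begin{enumerate}
\item For a fixed nonempty $\fN\subseteq\fC$, Algorithm~\ref{alg:lr} accepts if $\cQ\in\fN$, and rejects if $\cQ$ is at distance at least $\epsilon$ from every member of $\fN$.
\item Every $\widehat\cQ\in\fC$ that contains a process $\widehat q$ with $\widehat q(w)\ge\ML_\fC(w)/2$ satisfies $\Dist(\widehat\cQ,\cQ)<\epsilon$.
\end{enumerate}
\end{corollary}

We do not claim that Algorithm~\ref{alg:lr} is efficient. The familiar encoding of noisy parities by automata \cite{KMR94,MR05} gives evidence that no tester for all of $\fH$ can be.

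\begin{proposition}\label{prop:lpn}
Suppose that identity to the fair coin can be tested in $\mathfrak H_{n,2}$, with error probability $1/3$, in time polynomial in $n$ and $1/\epsilon$. Then noisy parity samples in dimension $d$, with noise rate $1/4$, can be distinguished from uniform samples in time polynomial in $d$.
\end{proposition}

A condition on the emissions alone removes this obstruction.

\begin{theorem}\label{thm:eff}
Identity testing among $\gamma$-observable HMMs with at most $n$ states can be done with error probability at most $1/10$, using a trajectory length and a number of arithmetic operations that are polynomial in $n$, $k$, $1/\gamma$ and $1/\epsilon$ (Algorithm~\ref{alg:mom}).
\end{theorem}

This tester checks linear relations that hold among three consecutive letters under the reference, wherever the hidden chain happens to be. Its parameters are
\begin{equation}\label{eq:par}
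\Gamma=\frac{\sqrt n}{\gamma},\qquad
L=\left\lceil\frac8\epsilon\left(25n^2+\log\bigl(2\sqrt{n\Gamma}\bigr)\right)\right\rceil,\qquad
m=L^2\lceil400k\Gamma^3\rceil^2.
\end{equation}
We write $\bm O^\dagger$ for the pseudoinverse of $\bm O$, and $\|Z\|_2$ for the Euclidean norm of an array.

\begin{algorithm}[H]
\caption{Moment Test}
\label{alg:mom}
\begin{algorithmic}[1]
\STATE \textbf{Input}: Word $Y_1,\dots,Y_{m+2}$, reference HMM $(\bm T,\bm O)$, parameters \eqref{eq:par}
\STATE $\bm M_b\leftarrow\bm O^\dagger\bm A_b\bm O$ for $b\in[k]$
\STATE $Z(a,b,c)\leftarrow\sum_{t=1}^m\bm 1\{Y_t=a\}\bigl(\bm 1\{Y_{t+1}=b,\,Y_{t+2}=c\}-(\bm M_b)_{Y_{t+1},c}\bigr)$ for $a,b,c\in[k]$
\IF{$\|Z\|_2>20\Gamma\sqrt m$}
\STATE \textbf{Return: } Reject
\ENDIF
\STATE \textbf{Return: } Accept
\end{algorithmic}
\end{algorithm}

\section{Proof}
\label{sec:proof}

We first state the bound on the delay and the bound on the maximum likelihood. We then derive the three theorems. The longer arguments, and the proof of Proposition~\ref{prop:lpn}, are in the appendices.

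\subsection{Decay of the Affinity}

The definition of the distance gives $B_t\ge(1-\Dist)^t$. Our main lemma, proved in Appendix~\ref{app:decay}, is a converse that is uniform over all sources of a given rank.

\begin{lemma}\label{lem:decay}
If $\cP,\cQ\in\fR$ and $\Dist(\cP,\cQ)\ge\epsilon$, then for every $t\ge0$,
\[
B_t(\cP,\cQ)\le\exp\left(25n^2-\epsilon t/8\right).
\]
\end{lemma}

\subsection{Bounding the Maximum Likelihood}

The next lemma, proved in Appendix~\ref{prf:span}, replaces a supremum over a class by a finite sum.

\begin{lemma}\label{lem:span}
Let $\fN\subseteq\fC$ be nonempty and let $S$ be as in \eqref{eq:D}. There are $r\le S$ distributions $f_1,\dots,f_r$ on $[k]^m$, each a limit of restrictions to $[k]^m$ of processes from sources in $\fN$, such that
\[
\ML_\fN(w)\le\sum_{i=1}^rf_i(w)\qquad\text{for all }w\in[k]^m.
\]
In particular, $\sum_{|w|=m}\ML_\fN(w)\le S$.
\end{lemma}

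Together, the two lemmas show that no distant source explains the data nearly as well as the true one.

\begin{lemma}\label{lem:far}
Let $q\in\cQ\in\fC$, and suppose that every member of a nonempty class $\fN\subseteq\fC$ is at distance at least $\epsilon$ from $\cQ$. If
\begin{equation}\label{eq:m}
m\ge\frac{400n^2+24D\log(144/\epsilon)+24\log(1/\delta)}{\epsilon},
\end{equation}
then a word $w$ of length $m$ drawn from $q$ satisfies $\Prb\{q(w)\le(S/\delta)\ML_\fN(w)\}\le\delta$.
\end{lemma}

\begin{proof}
On the event in question, Lemma~\ref{lem:span} gives $q(w)\le\sqrt{S/\delta}\sum_i\sqrt{q(w)f_i(w)}$. The bound of Lemma~\ref{lem:decay} applies to the affinity of $q$ and each $f_i$, by continuity. So the probability is at most
\[
S^{3/2}\delta^{-1/2}\exp(25n^2-\epsilon m/8).
\]
With $x=\epsilon/72$, the binomial theorem gives $Sx^D\le(1+x)^{3m+D}\le2^De^{3mx}$. Hence $\log S\le D\log(144/\epsilon)+\epsilon m/24$. By \eqref{eq:m}, $25n^2+\frac32\log(S/\delta)\le\epsilon m/8$, and the displayed bound is at most $\delta$.
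\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:learn}}

Let $m$ be the least integer that satisfies \eqref{eq:m}. It has the order claimed in the theorem. Let $w$ be drawn from $q\in\cQ\in\fC$.

\textbf{Case 1: } $\cQ\in\fN$. Every rejected word satisfies $q(w)\le\ML_\fN(w)<(\delta/S)\ML_\fC(w)$. By Lemma~\ref{lem:span} applied to $\fC$, these words have total probability at most $\delta$.

\textbf{Case 2: } $\cQ$ is at distance at least $\epsilon$ from every member of $\fN$. Every accepted word satisfies $q(w)\le\ML_\fC(w)\le(S/\delta)\ML_\fN(w)$. By Lemma~\ref{lem:far}, these words have total probability at most $\delta$.

This proves the theorem and the first part of the corollary. For the second part, let $\fN$ consist of all members of $\fC$ at distance at least $\epsilon$ from $\cQ$. If some $\widehat\cQ$ as in the statement lies in $\fN$, then $q(w)\le\ML_\fC(w)\le2\ML_\fN(w)$. Since $2\le S/\delta$, Lemma~\ref{lem:far} applies again. \qed

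\subsection{Proof of Theorem~\ref{thm:lower}}

The hard sources hide a large random table. Their output spells out random addresses in the table, followed by a weak hint about the product of the addressed entries. An HMM can hide $\Omega(n(n+k))$ signs in this way. A source of rank $n$ can hide $\Omega(n^2k)$ angles, and long products make $\Omega(\log(1/\epsilon))$ bits of each angle matter. The next two lemmas are proved in Appendix~\ref{app:hard}, under the hypotheses of Theorem~\ref{thm:lower}.

\begin{lemma}\label{lem:hardH}
Let $p$ be the process of independent uniform letters and let $\cP=\{p\}$. There is a random pair $q\in\cQ\in\fH$, always satisfying $\Dist(\cP,\cQ)\ge\epsilon$, such that $p$ and $\E q$ are within total variation distance $1/5$ on words of some length $m=\Omega(n(n+k)/\epsilon)$.
\end{lemma}

\begin{lemma}\label{lem:hardR}
There are a fixed pair $p\in\cP\in\fR$ and a random pair $q\in\cQ\in\fR$, always satisfying $\Dist(\cP,\cQ)\ge\epsilon$, such that $p$ and $\E q$ are within total variation distance $1/5$ on words of some length $m=\Omega(n^2k\log(1/\epsilon)/\epsilon)$.
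\end{lemma}

A test with error probability at most $1/3$ accepts with probability at least $2/3$ under $p$ and at most $1/3$ under $\E q$. It therefore needs more than $m$ letters. This gives the first term of each bound.

For the second term, let the reference always emit the letter $1$. Let the alternative emit independent letters, equal to $1$ with probability $(1-\epsilon)^2$. Both have one state, and their distance is $\epsilon$. A test accepts the word $1\cdots1$ with probability at least $1-\delta$, so $(1-\delta)(1-\epsilon)^{2m}\le\delta$. Hence $m=\Omega(\log(1/\delta)/\epsilon)$. \qed

\subsection{Proof of Theorem~\ref{thm:eff}}

Let $\cP$ be the source of the reference. Let the unknown HMM have matrices $\bm T',\bm O',\bm A'_b$, hidden states $X_t$ and source $\cQ$. Define
\[
\bm\Delta_b=\bm T'(\bm A'_b\bm O'-\bm O'\bm M_b),\qquad
\bar Z(a,b,c)=\sum_{t=1}^m\bm O'_{X_t,a}\,(\bm\Delta_b)_{X_t,c}.
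\]
The array $\bar Z$ depends on the hidden path, so it need not concentrate. The following lemmas, proved in Appendices~\ref{prf:noise} and~\ref{prf:signal}, show that $Z$ stays close to it and that it is large under the alternative.

\begin{lemma}\label{lem:noise}
From any start, $\Prb\{\|Z-\bar Z\|_2>20\Gamma\sqrt m\}\le1/20$.
\end{lemma}

\begin{lemma}\label{lem:signal}
If $\Dist(\cP,\cQ)\ge\epsilon$, then from any start, $\Prb\{\|\bar Z\|_2<50\Gamma\sqrt m\}\le1/20$.
\end{lemma}

\textbf{Case 1: } The word comes from $\cP$. We may take $(\bm T',\bm O')=(\bm T,\bm O)$. Since $\bm O\bm O^\dagger=\bm I$, we have $\bm O\bm M_b=\bm A_b\bm O$ and hence $\bar Z=0$. By Lemma~\ref{lem:noise}, the test accepts with probability at least $19/20$.

\textbf{Case 2: } $\Dist(\cP,\cQ)\ge\epsilon$. By the two lemmas, $\|Z\|_2\ge30\Gamma\sqrt m$ with probability at least $9/10$, and the test then rejects.

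The bounds on the length and the running time follow from \eqref{eq:par}. \qed

\section{Conclusion}

We have determined how long a trajectory is needed to test a source of finite rank and, up to a factor $\log(1/\epsilon)$, a hidden Markov model. The answer depends only on the size of the model. An assumption on the emissions is enough to make the test efficient. Three questions are left open here.
\begin{enumerate}
\item How much of the factor $\log(1/\epsilon)$ is needed for HMMs? Our proof that it is needed in $\fR$ uses a rotating register, which a small HMM does not have.
\item Theorem~\ref{thm:lower} does not cover constant $\epsilon$ when $k$ is fixed and $n$ grows. Is the dependence on $n$ still quadratic there?
\item We have not optimized the polynomial in Theorem~\ref{thm:eff}. What is the optimal length for observable HMMs, and can an efficient tester attain it?
\end{enumerate}

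\newpage
\appendix

\section{From Asymptotic Decay to Finite Trajectories}
\label{app:decay}

\subsection{Interpolating between Two Gauges}

Let $V$ be a real vector space of dimension $d\ge1$. A \emph{gauge} is a function $N:V\to[0,\infty)$ that vanishes only at $0$ and satisfies $N(x+y)\le N(x)+N(y)$ and $N(cx)=|c|^{1/2}N(x)$. Expanding in a basis shows that a gauge is continuous. By homogeneity, its sublevel sets are then compact. For linear maps $\Sh_1,\dots,\Sh_k$ on $V$, we write $\Sh_w=\Sh_{w_{|w|}}\cdots\Sh_{w_1}$.

\begin{theorem}\label{thm:gauge}
Let $N_0\le N_1$ be gauges on $V$ and let $0<\epsilon\le1$. Suppose that for all $x\in V$,
\[
\sum_aN_0(\Sh_ax)\le N_0(x),\qquad\sum_aN_1(\Sh_ax)\le e^{-\epsilon}N_1(x).
\]
Then $\sum_{|w|=t}N_0(\Sh_wx)\le e^{25d-\epsilon t/8}N_0(x)$ for all $x\in V$ and $t\ge0$.
\end{theorem}

The point is that the ratio $N_1/N_0$ does not appear in the conclusion. For $j\in\mathbb Z$, define
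\[
K_j(x)=\min_{x=y+z}\bigl(N_0(y)+2^jN_1(z)\bigr),\qquad
J_j(x)=\max\bigl(N_0(x),2^jN_1(x)\bigr),\qquad
\theta_j=\sup_{x\ne0}\frac{K_j(x)}{J_j(x)}.
\]
The minimum is attained, and $K_j$ and $J_j$ are gauges. Directly from the definitions,
\begin{equation}\label{eq:KJ}
K_j\le K_{j+1}\le2K_j,\qquad J_{j+1}\le2J_j,\qquad K_i\le\min(1,2^{i-j})J_j.
\end{equation}
In particular $\theta_j\le1$ and $\theta_{j+1}\ge\theta_j/2$. Our first lemma says that $\theta_j$ is large at few scales. It is the only place where the dimension enters the bound.

\begin{lemma}\label{lem:few}
For every integer $r\ge1$, at most $(2r+4)d$ integers $j$ satisfy $\theta_j>2^{-r}$.
\end{lemma}

\begin{proof}
Otherwise $d+1$ such integers are congruent modulo $2r+4$. For each of them choose $x_j$ with $K_j(x_j)>2^{-r}J_j(x_j)$. These vectors are linearly dependent, and the inequality is invariant under scaling. After rescaling, we therefore have $\sum_{j\in I}x_j=0$ for a nonempty set $I$ of these integers. Choose $i\in I$ to maximize $2^{-i/2}J_i(x_i)$. By \eqref{eq:KJ},
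\[
K_i(x_i)\le\sum_{j\in I\setminus\{i\}}\min(1,2^{i-j})J_j(x_j)
\le J_i(x_i)\sum_{j\in I\setminus\{i\}}2^{-|i-j|/2}.
\]
The last sum is at most $2\sum_{s\ge1}2^{-s(r+2)}\le2^{-r}$. This contradicts the choice of $x_i$.
\end{proof}

The next lemma says that these few scales control all the others.

\begin{lemma}\label{lem:self}
For all $x\in V$ and $i\in\mathbb Z$,
\[
K_i(x)\le3\sum_{j\in\mathbb Z}\min(1,2^{i-j})\,\theta_jK_j(x).
\]
\end{lemma}

\begin{proof}
For each $j$, fix a decomposition $x=y_j+z_j$ that attains $K_j(x)$. Put $\alpha_j=N_0(y_j)$ and $\beta_j=N_1(z_j)$. Optimality at $j$ and at $j+1$ gives
\[
2^j(\beta_j-\beta_{j+1})\le\alpha_{j+1}-\alpha_j\le2^{j+1}(\beta_j-\beta_{j+1}).
\]
Hence $\beta_j$ is nonincreasing and $\alpha_j$ is nondecreasing. Also $\alpha_j\le2^jN_1(x)\to0$ as $j\to-\infty$, and $\beta_j\le2^{-j}N_0(x)\to0$ as $j\to\infty$.

Let $v=y_{j+1}-y_{j-1}=z_{j-1}-z_{j+1}$. By \eqref{eq:KJ},
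\[
N_0(v)\le K_{j+1}(x)+K_{j-1}(x)\le3K_j(x),\qquad
2^jN_1(v)\le2K_{j-1}(x)+\tfrac12K_{j+1}(x)\le3K_j(x).
\]
So $K_j(v)\le\theta_jJ_j(v)\le3\theta_jK_j(x)$. Since $x=y_{j-1}+v+z_{j+1}$, we get
\[
\alpha_j+2^j\beta_j=K_j(x)\le\alpha_{j-1}+3\theta_jK_j(x)+2^j\beta_{j+1}.
\]
That is,
\[
(\alpha_j-\alpha_{j-1})+2^j(\beta_j-\beta_{j+1})\le3\theta_jK_j(x),
\]
and both terms on the left are nonnegative. The lemma now follows from
\[
K_i(x)=\alpha_i+2^i\beta_i=\sum_{j\le i}(\alpha_j-\alpha_{j-1})+\sum_{j\ge i}2^{i-j}\cdot2^j(\beta_j-\beta_{j+1}).\qedhere
\]
\end{proof}

Finally, we build a potential that grows appreciably only at the scales where $\theta_j$ is large.

\begin{lemma}\label{lem:pot}
There are numbers $h_j\in[1,e^{24d}]$ such that for all $i\in\mathbb Z$,
\[
3\sum_{j\in\mathbb Z}\min(1,2^{i-10-j})\,\theta_jh_j\le h_i/e.
\]
\end{lemma}

\begin{proof}
Let $g_j=\frac12\min(1,2^{20}\theta_j)$ and $h_j=\prod_{l<j}(1+g_l)$. For $y>0$ we have $\min(1,y)\le\sum_{r\ge1}2^{-r}\bm 1\{y>2^{-r}\}$. Lemma~\ref{lem:few}, applied with $r+20$, gives
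\[
\sum_jg_j\le\frac12\sum_{r\ge1}2^{-r}(2r+44)d=24d.
\]
So $1\le h_j\le e^{24d}$. Put $\eta_0=2(2/3)^{10}$.

\begin{claim}\label{clm:shift}
For every $j$, $\theta_jh_j\le\eta_0\,g_{j+10}h_{j+10}$.
\end{claim}

To see this, recall that $\theta_{l+1}\ge\theta_l/2$. If $\theta_j\le2^{-10}$, then $g_{j+10}\ge2^9\theta_j$, and the claim follows from $h_{j+10}\ge h_j$ and $2^{-9}\le\eta_0$. If $\theta_j>2^{-10}$, then $g_l=1/2$ for $j\le l\le j+10$. In this case $\eta_0g_{j+10}h_{j+10}=h_j\ge\theta_jh_j$.

Now $\sum_{l<i}g_lh_l=h_i-1$ by telescoping, and $g_lh_l\le\frac12(3/2)^{l-i}h_i$ for $l\ge i$. By Claim~\ref{clm:shift}, the left side in the lemma is at most
\[
3\eta_0\sum_l\min(1,2^{i-l})g_lh_l\le3\eta_0\Bigl(1+\frac12\sum_{s\ge0}(3/4)^s\Bigr)h_i=9\eta_0h_i.
\]
Since $9\eta_0<0.32<1/e$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Let $t_0=\lceil7/\epsilon\rceil\le8/\epsilon$, so that $e^{-\epsilon t_0}\le2^{-10}$. Applying the two hypotheses to a decomposition that attains $K_{i-10}(v)$ gives
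\[
\sum_{|w|=t_0}K_i(\Sh_wv)\le K_{i-10}(v)\qquad\text{for all }v\in V.
\]
Put $U_s(i)=\sum_{|w|=st_0}K_i(\Sh_wx)$. By the last inequality and Lemma~\ref{lem:self},
\[
U_{s+1}(i)\le U_s(i-10)\le3\sum_j\min(1,2^{i-10-j})\,\theta_jU_s(j).
\]
Since $U_0(i)\le N_0(x)\le h_iN_0(x)$, Lemma~\ref{lem:pot} and induction give $U_s(i)\le e^{-s}h_iN_0(x)$ for all $s$ and $i$.

As $N_1\ge N_0$, we have $K_0=N_0$. Take $s=\lfloor t/t_0\rfloor\ge\epsilon t/8-1$, and use the first hypothesis for the remaining $t-st_0$ letters. This gives
\[
\sum_{|w|=t}N_0(\Sh_wx)\le U_s(0)\le e^{24d+1-\epsilon t/8}N_0(x).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:decay}}

Let $V$ be the span of the pointwise products $pq$ with $p\in\cP$ and $q\in\cQ$, viewed as functions on words. Its dimension is at most $n^2$. Define the shifts $(\Sh_af)(w)=f(aw)$, so that $(\Sh_uf)(w)=f(uw)$. They preserve $V$, because
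\begin{equation}\label{eq:shift}
\Sh_u(pq)=p(u)q(u)\,p_uq_u,
\end{equation}
where the right side is read as $0$ if $p(u)q(u)=0$. Let
\[
N_0(f)=\inf\Bigl\{\sum_l|c_l|^{1/2}:\ f=\sum_lc_l\,p^{(l)}q^{(l)},\ p^{(l)}\in\cP,\ q^{(l)}\in\cQ\Bigr\},
\]
where the sums are finite. Processes take values in $[0,1]$, so $N_0(f)\ge|f(w)|^{1/2}$ for every $w$. It follows that $N_0$ is a gauge. Applying \eqref{eq:shift} to each term of a representation of $f$ gives
\begin{equation}\label{eq:N0}
\sum_{|u|=t}N_0(\Sh_uf)\le B_t(\cP,\cQ)\,N_0(f).
\end{equation}
The case $t=1$ is the first hypothesis of Theorem~\ref{thm:gauge}. Next, let
\[
N_1(f)=\sum_{t\ge0}e^{\epsilon t}\sum_{|u|=t}N_0(\Sh_uf).
\]
This converges by \eqref{eq:N0}, since $\lim B_t^{1/t}\le1-\epsilon<e^{-\epsilon}$. It is a gauge with $N_1\ge N_0$, and
\[
\sum_aN_1(\Sh_af)=e^{-\epsilon}\bigl(N_1(f)-N_0(f)\bigr)\le e^{-\epsilon}N_1(f).
\]
So Theorem~\ref{thm:gauge} applies. For $f=pq$ we have $N_0(f)\le1$, and therefore
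\[
\sum_{|u|=t}\sqrt{p(u)q(u)}=\sum_{|u|=t}|(\Sh_uf)(\varnothing)|^{1/2}\le\sum_{|u|=t}N_0(\Sh_uf)\le e^{25n^2-\epsilon t/8}.
\]
\qed

\section{Sources That Are Hard to Test}
\label{app:hard}

We take $n_0=1200$ and $c_0$ sufficiently small. Both proofs bound the $\chi^2$ divergence of a mixture, as in \cite{Pan08}.

\subsection{Keys and Queries}

Let
\[
\kappa_0=\lfloor n/60\rfloor,\qquad\ell=1+\lfloor\log_k\kappa_0\rfloor,\qquad b=\lfloor\kappa_0/k^{\ell-1}\rfloor,\qquad\kappa=bk^{\ell-1}.
\]
Then $1\le b<k$ and $10\le\kappa_0/2\le\kappa\le n/60$, so $\kappa=\Theta(n)$. Also $\epsilon\le c_0/\ell^2$.

Split $[k]$ into $b$ nonempty classes of size at most $2k/b$. The \emph{key} of a word of length $\ell$ consists of its first $\ell-1$ letters and the class of its last letter. There are $\kappa$ keys, and each has probability at most $2/\kappa$ for a uniform word. A \emph{random key} is the key of a uniform word. The keys have at most $3\kappa$ prefixes, including the empty one, and at most $2\kappa$ nonempty suffixes. To \emph{emit an entry} of a key means to emit that letter or, if the entry is a class, a uniform letter from the class.

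A \emph{query} is a uniform word $xaz$, where $x,z\in[k]^\ell$ and $a\in[k]$. A machine with $O(\kappa)$ states can emit a query while consulting a table indexed by both keys. It accumulates $\key(x)$ as it emits $x$. In a single transition it then draws $\key(z)$, consults the table and forgets $\key(x)$. Finally it emits $z$.

We will use the following estimate twice.

\begin{lemma}\label{lem:mgf}
Let $(\pi_u)$ be a probability vector with entries at most $1/M$. Let $\xi_u$ be independent symmetric complex random variables of modulus $1$, and let $\phi=\sum_u\pi_u\xi_u$. For $0\le\lambda<M/2$,
\[
\E e^{\lambda|\phi|^2}\le(1-2\lambda/M)^{-1}.
\]
\end{lemma}

\begin{proof}
Identify $\mathbb C$ with $\mathbb R^2$ and let $\bm g$ be an independent standard Gaussian vector in $\mathbb R^2$. Then $e^{\lambda|\phi|^2}=\E_{\bm g}e^{\sqrt{2\lambda}\langle\bm g,\phi\rangle}$. For fixed $\bm g$, the mean over $\xi$ is at most $\prod_u\cosh(\sqrt{2\lambda}\,\pi_u\|\bm g\|_2)\le e^{\lambda\|\bm g\|_2^2/M}$. Now average over $\bm g$.
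\end{proof}

\subsection{Proof of Lemma~\ref{lem:hardH}}

Let $M=\max(\kappa^2/4,\kappa k/2)$, so that $M\ge25$ and $M=\Omega(n(n+k))$. Define the \emph{address} of a query $xaz$ to be $(\key(x),\key(z))$ if $M=\kappa^2/4$, and $(\key(x),a)$ otherwise. Each address $u$ has probability $\pi_u\le1/M$. Assign independent uniform signs $\sigma_u$ to the addresses. Fix a function $\psi:[k]\to\{-1,0,1\}$ with sum zero and at most one zero. Put $\Lambda=4\ell+3$ and $\eta^2=12\Lambda\epsilon\le1$.

The process $q$ consists of independent blocks of length $\Lambda$. A block contains two independent queries, with addresses $u$ and $v$, followed by a letter $c$ drawn with probability
\[
\bigl(1+\eta\sigma_u\sigma_v\psi(c)\bigr)/k.
\]

\textbf{Number of states.} The sign of a query can be written as $\sigma_1(\key(x),a)\,\sigma_2(\key(x),\key(z))$, where one of the two factors is identically $1$. We generate a query with three kinds of states.
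\begin{enumerate}
\item A nonempty prefix of a key. It emits its last entry. Unless it is a full key, it then appends the next entry of a random key.
\item A pair $(g,s)$ of a key and a sign. It is entered from the full key $g$ with probability $|\{a:\sigma_1(g,a)=s\}|/k$, and it emits a uniform letter from that set. Pairs for which the set is empty are omitted.
\item A nonempty suffix of a key together with a sign. From $(g,s)$ we draw a random key $g'$ and move to the state $(g',s\sigma_2(g,g'))$ of this kind. Such a state emits the first entry of its suffix and then deletes it.
\end{enumerate}
This uses at most $9\kappa$ states. The emitted word is uniform, and the last state holds its sign. The second query uses two more copies of these states, one for each value of $\sigma_u$. Two further states emit $c$. The total is at most $27\kappa+2\le n$. Let $\cQ$ be the source of this HMM.

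\textbf{Distance.} By \eqref{eq:sqrt}, the affinity of a block with a uniform word is at most $1-\eta^2/12$, since $\psi$ is nonzero on at least two thirds of $[k]$. From any state, the HMM finishes its current block at a fixed time and then emits fresh blocks. Every process in $\cQ$ is a mixture over at most $n$ starting states. Hence $B_t\le n(1-\eta^2/12)^{t/\Lambda-2}$, and
\[
\Dist(\cP,\cQ)\ge1-(1-\eta^2/12)^{1/\Lambda}\ge\frac{\eta^2}{12\Lambda}=\epsilon.
\]

\textbf{Total variation.} Let $\sigma'$ be an independent copy of $\sigma$, and let $\phi=\sum_u\pi_u\sigma_u\sigma'_u$. Under $p$, the product of the two likelihood ratios of a block has mean between $1$ and $1+\eta^2\phi^2$. For $r=\lfloor M/(16\eta^2)\rfloor\ge1$ blocks, Lemma~\ref{lem:mgf} gives
\[
1+\chi^2(\E q\,\|\,p)\le\E e^{r\eta^2\phi^2}\le8/7.
\]
So the total variation distance is below $1/5$ at length $m=r\Lambda=\Omega(M/\epsilon)$. \qed

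\subsection{Proof of Lemma~\ref{lem:hardR}}

The address of a query $xaz$ is now $(\key(x),a,\key(z))$. With $M=\kappa^2k/4\ge50$, there are $4M$ addresses, each of probability $\pi_u\le1/M$. Put $\Lambda=4\ell+5$ and $\tau=16\Lambda\epsilon$. For $c_0$ small enough, $\tau\le\sqrt\epsilon\le2^{-160}$.

The process $p$ consists of independent \emph{frames} of length $\Lambda$. A frame has the following independent parts:
\begin{enumerate}
\item two queries;
\item a \emph{flag}, which is the letter $1$ (raised) with probability $\tau$ and the letter $2$ otherwise;
\item two uniform letters from $\{1,2\}$, which encode a \emph{check} $c\in\{1,\mathrm i,-1,-\mathrm i\}$.
\end{enumerate}
A \emph{round} is a sequence of frames up to and including the next one with a raised flag.

Assign to the addresses independent uniform points $\omega_u$ of the unit circle. The process $q$ differs from $p$ only in the last check of each round. If $\zeta$ is the product of the $\omega_u$ over all the queries of the round, this check equals $c$ with probability
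\[
\bigl(1+\re(\bar c\zeta)\bigr)/4.
\]
Let $\cP$ and $\cQ$ be the sets of conditionals of $p$ and $q$.

\textbf{Rank.} The letters of $p$ are independent and their laws have period $\Lambda$. So $\cP$ has at most $\Lambda\le n$ elements.

We generate $q$ with a finite control and a register $\zeta$ on the unit circle, initially $1$. Each step emits one letter. During a query the control first stores a prefix of $\key(x)$. From a full key $g$, it draws $a$ and a random key $g'$, emits $a$, multiplies $\zeta$ by $\omega_{(g,a,g')}$ and stores $g'$. It then emits and deletes the entries of $g'$. The two queries use at most $10\kappa$ control states. One more state emits the flag, two remember the flag, and two remember the second letter of the check. When the flag is raised, the step that draws the check and emits its first letter also resets $\zeta$ to $1$.

Every step is of one of two types. Either its probability does not depend on $\zeta$ and it multiplies $\zeta$ by a constant, or its probability is affine in $(\re\zeta,\im\zeta)$ and it resets $\zeta$. By induction on $|w|$, the probability of emitting $w$ from a given control state is affine in $(\re\zeta,\im\zeta)$. The processes started from all configurations therefore span a space of dimension at most $3(10\kappa+5)\le n$. Every conditional of $q$ is a mixture of these processes, so $\cQ\in\fR$.

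\textbf{Distance.} Take a member of $\cP$ and a member of $\cQ$. Each starts at a fixed position in a frame.

Suppose that the positions agree. The past determines $\zeta$, and \eqref{eq:sqrt} gives
\[
\frac14\sum_c\sqrt{1+\re(\bar c\zeta)}\le1-\frac{(\re\zeta)^2+(\im\zeta)^2}{16}=\frac{15}{16}.
\]
So each complete frame has conditional affinity at most $1-\tau/16$.

Suppose that the positions differ. Then each flag of the second process meets a letter of the first that is uniform on $[k]$ or on $\{1,2\}$. The conditional affinity of that letter is at most $(\sqrt\tau+\sqrt{1-\tau})/\sqrt2\le1-\tau/16$.

In both cases $B_t\le(1-\tau/16)^{t/\Lambda-2}$. Hence $\Dist(\cP,\cQ)\ge\tau/(16\Lambda)=\epsilon$.

\textbf{Total variation.} We first compare the laws of the first $r=\lfloor M\log(1/\tau)/64\rfloor$ rounds. Given $\omega$, the rounds are independent and the likelihood ratio of one round is $1+\re(\bar c\zeta)$. Let $\omega'$ be an independent copy of $\omega$, with corresponding product $\zeta'$. Put $\xi_u=\omega_u\overline{\omega'_u}$ and $\phi=\sum_u\pi_u\xi_u$. The $\xi_u$ are independent and uniform on the circle.

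The number $G\ge1$ of frames in a round is geometric with parameter $\tau$. Under $p$, for fixed $\omega$ and $\omega'$, the product of the two likelihood ratios has mean
\[
1+\tfrac12\re\E\bigl[\zeta\overline{\zeta'}\bigr]=1+\tfrac12\re\E_G\,\phi^{2G}\le1+\E_G|\phi|^{2G}.
\]
Here $\E_G|\phi|^{2G}=\tau|\phi|^2/(1-(1-\tau)|\phi|^2)$. This is always at most $1$, and it is at most $\sqrt\tau|\phi|^2$ if $1-|\phi|^2\ge\sqrt\tau$. The $\chi^2$ divergence for $r$ rounds therefore satisfies
\begin{equation}\label{eq:chi}
1+\chi^2\le\E e^{r\sqrt\tau|\phi|^2}+e^r\,\Prb\{1-|\phi|^2<\sqrt\tau\}.
\end{equation}
Since $r\sqrt\tau\le M/64$, Lemma~\ref{lem:mgf} bounds the first term by $32/31$.

For the second term, note that $1-|\phi|^2=\frac12\sum_{u,v}\pi_u\pi_v|\xi_u-\xi_v|^2$. If this is less than $\sqrt\tau$, then some $v$ has $\sum_u\pi_u|\xi_u-\xi_v|^2<2\sqrt\tau$. By Markov's inequality, the addresses $u$ with $|\xi_u-\xi_v|\le2\tau^{1/4}$ then have mass at least $1/2$. So at least $M/2-1\ge M/4$ of them are different from $v$. For fixed $v$, each $u\ne v$ has this property independently, with probability $\frac2\pi\arcsin(\tau^{1/4})\le\tau^{1/4}$. A union bound over $v$ and over sets of addresses gives
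\[
\Prb\{1-|\phi|^2<\sqrt\tau\}\le4M\,2^{4M}\tau^{M/16}\le(32\tau^{1/16})^M\le\tau^{M/32}.
\]
The second term of \eqref{eq:chi} is thus at most $\tau^{M/64}$. Hence $\chi^2\le1/25$, and the two laws of the first $r$ rounds can be coupled to agree with probability at least $9/10$.

Let $F=\lfloor r/(10\tau)\rfloor$. By Markov's inequality, with probability at least $9/10$ the first $F$ frames contain fewer than $r$ raised flags. They then form a prefix of the first $r$ rounds. So $p$ and $\E q$ are within total variation distance $1/5$ at length
\[
m=\Lambda F=\Omega\left(\frac{\Lambda M\log(1/\tau)}{\tau}\right)=\Omega\left(\frac{n^2k\log(1/\epsilon)}{\epsilon}\right).
\]
\qed

\section{Deferred Proofs from Sections~\ref{sec:test} and~\ref{sec:proof}}

\subsection{Proof of Lemma~\ref{lem:span}}
\label{prf:span}

We first show that for each word $w$ of length $m$, the probability $q(w)$ is a fixed polynomial of degree at most $3m$ in $D$ real parameters that describe $q$. For an HMM, $\bm\mu^\top\bm A_w\bm 1$ has degree $2m+1$ in the entries of $\bm\mu,\bm T,\bm O$. For a source of rank $n$, the span of the source is preserved by the shifts $(\Sh_af)(u)=f(au)$, and
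\[
q(w)=(\Sh_{w_m}\cdots\Sh_{w_1}q)(\varnothing).
\]
In a basis of the span, this has degree $m+2$ in the $n^2k$ entries of the shifts, the $n$ coordinates of $q$ and the $n$ coordinates of evaluation at $\varnothing$. Smaller models are covered by padding with zeros.

There are $S$ monomials of degree at most $3m$ in $D$ variables. Expanding in them shows that all the vectors $(q(w))_{w\in[k]^m}$ from the class $\fC$ lie in the span of $S$ fixed vectors.

Let $\mathcal F$ be the closure of the set of such vectors that come from $\fN$. It is a compact set of distributions whose span has dimension $r\le S$. Choose $f_1,\dots,f_r\in\mathcal F$ to maximize the absolute value of their determinant in this span. The maximum is positive. By Cramer's rule, every $f\in\mathcal F$ equals $\sum_ic_if_i$ with $|c_i|\le1$. Since the $f_i$ are nonnegative, $f\le\sum_if_i$. \qed

\subsection{Proof of Lemma~\ref{lem:noise}}
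\label{prf:noise}

Observability gives $\bm O\bm O^\dagger=\bm I$ and $\|\bm x^\top\bm O^\dagger\|_1\le\Gamma\|\bm x\|_1$. For nonempty $w$ we therefore have $\bm M_w=\bm O^\dagger\bm A_w\bm O$. The matrices $\bm A_w\bm O$ are nonnegative, and their sum over all $w$ of a given length is row-stochastic. Hence
\begin{equation}\label{eq:stable}
\sum_{|w|=t}\|\bm x^\top\bm M_w\|_1\le\Gamma\|\bm x\|_1\qquad\text{for all }\bm x\in\mathbb R^k,\ t\ge0,
\end{equation}
where the case $t=0$ holds because $\Gamma\ge1$.

Let $Z_t$ and $\bar Z_t$ be the $t$th summands of $Z$ and $\bar Z$. By \eqref{eq:stable}, $\|Z_t\|_2\le\|Z_t\|_1\le1+\Gamma\le2\Gamma$. Let $\mathcal F_t$ be generated by $X_1,\dots,X_t$ and $Y_1,\dots,Y_{t-1}$. Given $\mathcal F_t$, the letter $Y_t$ is independent of $(Y_{t+1},Y_{t+2})$. Moreover,
\[
\Prb\{Y_{t+1}=b,Y_{t+2}=c\mid\mathcal F_t\}=(\bm T'\bm A'_b\bm O')_{X_t,c},\qquad
\E[(\bm M_b)_{Y_{t+1},c}\mid\mathcal F_t]=(\bm T'\bm O'\bm M_b)_{X_t,c}.
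\]
So $\E[Z_t\mid\mathcal F_t]=\bar Z_t$, and $\E\|Z_t-\bar Z_t\|_2^2\le4\Gamma^2$. The difference $Z_s-\bar Z_s$ is $\mathcal F_{s+3}$-measurable, so differences whose indices are at least $3$ apart are orthogonal. Thus $\E\|Z-\bar Z\|_2^2\le20m\Gamma^2$, and Markov's inequality finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:signal}}
\label{prf:signal}

Let $\err(i)=\sum_b\|\bm e_i^\top\bm\Delta_b\|_1$. By \eqref{eq:stable}, $\err(i)\le2\Gamma$. Let $\nu_i$ be the number of $t\le m$ with $X_t=i$. Observability of the unknown HMM and Cauchy--Schwarz give
\begin{equation}\label{eq:Zbar}
\|\bar Z\|_2\ge\gamma\Bigl(\sum_{i,b,c}\nu_i^2(\bm\Delta_b)_{ic}^2\Bigr)^{1/2}\ge\frac1{k\Gamma}\sum_{t=1}^m\err(X_t).
\end{equation}
It remains to show that the hidden chain cannot avoid the states with a large error.

\begin{claim}\label{clm:err}
For every state $i$, $\E\bigl[\sum_{s=1}^L\err(X_s)\mid X_1=i\bigr]\ge1/(2\Gamma)$.
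\end{claim}

For $|w|=L$, put $q(w)=\bm e_i^\top\bm T'\bm A'_w\bm O'\bm 1$ and $\tilde q(w)=\bm e_i^\top\bm T'\bm O'\bm M_w\bm 1$. Then $q$ is the law of $Y_2\cdots Y_{L+1}$ given $X_1=i$, so it is the restriction of a member of $\cQ$. We have the identities
\begin{align*}
\bm A'_w\bm O'-\bm O'\bm M_w&=\sum_{s=1}^L\bm A'_{w_{<s}}\bigl(\bm A'_{w_s}\bm O'-\bm O'\bm M_{w_s}\bigr)\bm M_{w_{>s}},\\
\bm e_i^\top\bm T'\bm A'_{w_{<s}}&=\sum_j\Prb\{Y_2\cdots Y_s=w_{<s},\,X_s=j\mid X_1=i\}\,\bm e_j^\top\bm T'.
\end{align*}
Summing over $w_{>s}$ with \eqref{eq:stable}, and then over $w_s$ and $w_{<s}$, gives
\begin{equation}\label{eq:tele}
\sum_w|q(w)-\tilde q(w)|\le\Gamma\sum_{s=1}^L\E[\err(X_s)\mid X_1=i].
\end{equation}
On the other hand, $\tilde q(w)=\sum_jc_j\,\bm e_j^\top\bm A_w\bm 1$, where $\bm c^\top=\bm e_i^\top\bm T'\bm O'\bm O^\dagger$ has $\|\bm c\|_1\le\Gamma$. This expresses $\tilde q$ as a signed combination of at most $n$ members of $\cP$. By Lemma~\ref{lem:decay} and the choice of $L$,
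\[
\sum_w\sqrt{q(w)|\tilde q(w)|}\le\sum_j|c_j|^{1/2}B_L(\cP,\cQ)\le\sqrt{n\Gamma}\,B_L(\cP,\cQ)\le\frac12.
\]
Since $q\le|q-\tilde q|+\sqrt{q|\tilde q|}$ pointwise, the left side of \eqref{eq:tele} is at least $1/2$. This proves Claim~\ref{clm:err}.

Cut $1,\dots,m$ into $m/L$ intervals of length $L$. Let $W_j\in[0,1]$ be the sum of $\err(X_t)/(2\Gamma L)$ over the $j$th interval. By the claim and the Markov property, the mean of $W_j$ given the earlier intervals is at least $1/(4\Gamma^2L)$. Put $\lambda=m/(16\Gamma^2L^2)\ge10^4$. As $e^{-x}\le1-x/2$ on $[0,1]$, we get $\E\exp(-\sum_jW_j)\le e^{-2\lambda}$. So $\sum_jW_j\ge\lambda$ except with probability $e^{-\lambda}\le1/20$. On this event, \eqref{eq:Zbar} and \eqref{eq:par} give
\[
\|\bar Z\|_2\ge\frac{2\Gamma L\lambda}{k\Gamma}=\frac{m}{8k\Gamma^2L}\ge50\Gamma\sqrt m.
\]
\qed

\subsection{Proof of Proposition~\ref{prop:lpn}}

A noisy parity sample with secret $\bm s\in\{0,1\}^d$ is a uniform $\bm x\in\{0,1\}^d$ followed by the bit $\langle\bm s,\bm x\rangle\bmod2$, flipped with probability $1/4$. A concatenation of independent samples is produced by an HMM with at most $4d+2$ states. While emitting $\bm x$, its state records the position, the current bit and the partial parity. Two more states emit the label.

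By \eqref{eq:sqrt}, one sample has affinity at most $31/32$ with $d+1$ fair bits. As in the proof of Lemma~\ref{lem:hardH}, this HMM is at distance at least $1/(32(d+1))$ from the fair coin. Running the tester with $n=4d+2$ and $\epsilon=1/(32(d+1))$ on the concatenated samples gives the distinguisher. \qed

\end{document}
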